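\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

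\title[Logarithmic Forms along Hypersurface Arrangements]{Vanishing Theorems and Chern Classes for Logarithmic Forms along Hypersurface Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a union of nonsingular hypersurfaces in a nonsingular complex projective variety $X$, locally isomorphic to a hyperplane arrangement. We prove that K.~Saito's sheaves $\Omega^p_X(\log D)$ are iterated extensions of sheaves of ordinary differential forms on the strata of $D$, twisted by effective sums of components of $D$. No freeness or tameness is assumed. This extends the weight filtration of a normal crossing divisor, and it implies that Saito's sheaves satisfy Kodaira--Akizuki--Nakano vanishing. It also expresses the difference between logarithmic forms and the motivic Chern class of $X\smallsetminus D$ as a positive combination of classes of strata. We give applications to deformations and to Jacobian ideals, and a short new proof of Bath's regularity theorem.
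\end{abstract}

\maketitle

\section{introduction}

Let $X$ be a nonsingular complex projective variety of dimension $n$, let $D\subset X$ be a reduced divisor, and put $U=X\smallsetminus D$. If $D$ has simple normal crossings, the sheaves $\Omega^p_X(\log D)$ have three basic properties. They compute the cohomology of $U$, they compute the characteristic classes of $U$, and they obey the Kodaira--Akizuki--Nakano vanishing theorem. K.~Saito defined these sheaves for every $D$ \cite{Sai80}. The first property, and the second for Chern--Schwartz--MacPherson classes, are known for large classes of singular divisors. The Hodge-theoretic side is much less understood.

\begin{question}\label{q}
For which divisors, beyond normal crossings, do Saito's sheaves satisfy
\begin{equation}\label{kan}
H^q\big(X,\Omega^p_X(\log D)\otimes\cL\big)=0\qquad\text{for } p+q>n
\end{equation}
with $\cL$ suitably ample? How do they differ from the motivic Chern class of $U$?
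\end{question}

We treat this question for all hypersurface arrangements. By a \emph{hypersurface arrangement} we mean a finite union $D=\bigcup_{i\in I}D_i$ of distinct nonsingular connected hypersurfaces which become hyperplanes in suitable holomorphic coordinates around each point. A \emph{stratum} is a connected component of an intersection of some of the $D_i$; we count $X$ as a stratum. For a stratum $Z$ and a subset $J\subseteq I$ we write
\[
I_Z=\{i\in I: Z\subseteq D_i\},\qquad Z^\circ=Z\smallsetminus\bigcup_{i\notin I_Z}D_i,\qquad D_J=\sum_{i\in J}D_i .
\]
Here is our main result.

\begin{theorem}\label{main}
Let $D$ be a hypersurface arrangement in $X$. For each $p$, the sheaf $\Omega^p_X(\log D)$ has a finite filtration by coherent subsheaves in which every successive quotient has the form
\[
\Omega^r_Z\otimes\cO_X(D_J),
\]
where $Z$ is a stratum, $J\subseteq I_Z$, and $p-\codim Z\le r\le p$.
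\end{theorem}

The essential point is that only \emph{effective} twists occur, and that no ideal sheaf of a smaller stratum intervenes. So vanishing theorems pass from the strata to the logarithmic forms.

\begin{corol}\label{van}
Let $D$ be a hypersurface arrangement in $X$.
\begin{enumerate}
\item Suppose that $\cL(D_J)$ is ample for all $J\subseteq I$, as happens when $\cL$ is ample and the $D_i$ are nef. Then \eqref{kan} holds.
\item If $D\neq\emptyset$ and all the $D_i$ are ample, then \eqref{kan} also holds for $\cL=\cO_X$.
\item If $\cL$ is as in \textup{(1)} and every stratum satisfies Bott vanishing, then $H^q(X,\Omega^p_X(\log D)\otimes\cL)=0$ for all $p$ and all $q>0$.
\end{enumerate}
\end{corol}

Part (3) applies, with any ample $\cL$, to arrangements of translated abelian subvarieties of codimension one in an abelian variety. In general the ampleness of $\cL$ alone does not imply \eqref{kan}; see Example \ref{sharp}.

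To state the second consequence, take a log resolution $\pi:\widetilde X\to X$ of $D$ which is an isomorphism over $U$. Put $E=\pi^{-1}(D)$ and
\[
\mu_y(U)=\sum_p\,[R\pi_*\Omega^p_{\widetilde X}(\log E)]\,y^p\ \in K_0(X)[y].
\]
Up to Grothendieck--Serre duality, this is the motivic Chern class of $U$ \cite{BSY10}. We define $\mu_y(Z^\circ)$ in the same way on a stratum $Z$, and push it forward to $X$.

\begin{corol}\label{kth}
For every hypersurface arrangement there are polynomials $P_{Z,J}(y)$ with nonnegative integer coefficients such that
\[
\sum_p[\Omega^p_X(\log D)]\,y^p=\mu_y(U)+(1+y)\sum_{Z\ne X}\ \sum_{\emptyset\neq J\subseteq I_Z}P_{Z,J}(y)\,[\cO_X(D_J)]\,\mu_y(Z^\circ).
\]
\end{corol}

\begin{corol}\label{app}
Let $D$ be a nonempty hypersurface arrangement in $X$.
\begin{enumerate}
\item Suppose either that $-(K_X+D)$ is ample and the $D_i$ are nef, or that $K_X+D\sim0$ and the $D_i$ are ample. Then $H^2(X,\Der_X(-\log D))=0$. In particular, locally trivial deformations of $(X,D)$ are unobstructed.
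\item If $X=\Pbb^n$ and $D$ has degree $d$, then the Jacobian ideal sheaf $\cJ$ of $D$ satisfies $H^q(\Pbb^n,\cJ(k))=0$ for $q\ge1$ and $k\ge 2d-n-1$.
\end{enumerate}
\end{corol}

For simple normal crossings, Theorem \ref{main} is given by Deligne's weight filtration \cite{Del71}, with no twists. The vanishing \eqref{kan} is then due to Norimatsu \cite{Nor78}; see also \cite{EV86}. Dupont \cite{Dup15} extended the weight filtration to hypersurface arrangements, but for the subalgebra of $\Omega^\bullet_X(\log D)$ generated by the logarithmic differentials of the components. That subalgebra is our starting point. It is strictly smaller than Saito's algebra as soon as $D$ fails to have normal crossings, and our task is to describe the quotient.

The comparison of $\Omega^\bullet_X(\log D)$ with the cohomology of $U$ was proved for locally quasi-homogeneous free divisors in \cite{CNM96}. For hyperplane arrangements it had been conjectured by Terao, and Bath \cite{Bat22} deduced it from a bound on the Castelnuovo--Mumford regularity of logarithmic forms, obtained with the approximation method of Derksen and Sidman \cite{DS04}. Bath's bound is the closest predecessor of Corollary \ref{van}, and it contains the case of hyperplanes in $\Pbb^n$. Our argument is independent of it and gives it back in a refined form (Corollary \ref{bath}).

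On the side of characteristic classes, Aluffi \cite{Alu12} proved that
\begin{equation}\label{aluffi}
c_{SM}(1_U)=c(\Der_X(-\log D))\cap[X]
\end{equation}
for free hypersurface arrangements. Liao obtained \eqref{aluffi} numerically for locally quasi-homogeneous free divisors \cite{Lia12a}, and then in the Chow group for free divisors of linear Jacobian type \cite{Lia12b}. In \cite{Lia16} he studied the failure of \eqref{aluffi} to lift to $K$-theory for free divisors. Corollary \ref{kth} describes this defect for all hypersurface arrangements, and the factor $1+y$ explains why \eqref{aluffi} does not see it (Remark \ref{csm}).

Our method uses the fact that the components containing a stratum form a product along the whole stratum. It does not answer Question \ref{q} for general locally quasi-homogeneous divisors, even free ones.

The proof of Theorem \ref{main} takes four steps.
\begin{enumerate}
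\item We set up the local models, and show that the local cohomology of Dupont's algebra has negative weights.
\item We introduce a class of \emph{admissible} subsheaves of $\Omega^\bullet_X(\log D)$, and study the socle of the quotient in the directions normal to a stratum.
\item We show that a proper admissible subsheaf can be enlarged to another one, with a quotient of the required shape.
\item We conclude by Noetherian induction, and derive the corollaries.
\end{enumerate}
All sheaves are analytic. By GAGA this makes no difference to the statements.

\section{The first step of the proof}

Let $f$ be a reduced local equation of $D$. A meromorphic form $\omega$ is \emph{logarithmic} if $f\omega$ and $df\wedge\omega$ are holomorphic. These forms constitute a coherent graded algebra $\Omega^\bullet_X(\log D)$, which is stable under contraction with logarithmic vector fields \cite{Sai80}. It contains $\Omega^\bullet_X(\log D_J)$ for every $J\subseteq I$.

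Let $\cB^\bullet(D)\subseteq\Omega^\bullet_X(\log D)$ be the subalgebra generated by $\Omega^\bullet_X$ and the forms $df_i/f_i$, where $f_i$ is a local equation of $D_i$. For a stratum $Z$, the set $D^Z=Z\smallsetminus Z^\circ$ is a hypersurface arrangement in $Z$. Its strata are the strata of $D$ contained in $Z$.

\begin{theorem}[Dupont {\cite[\S3]{Dup15}}]\label{dupont}
Let $H$ be a component of a hypersurface arrangement $D$ in a complex manifold, and let $D'$ be the union of the other components. The residue along $H$ gives an exact sequence
\[
0\to\cB^p(D')\to\cB^p(D)\to\cB^{p-1}(D^H)\to0 .
\]
\end{theorem}

Induction on the dimension and on the number of components yields the following.

\begin{corol}\label{weight}
The sheaf $\cB^p(D)$ has a finite filtration whose quotients are of the form $\Omega_Z^{p-\codim Z}$, with $Z$ a stratum.
\end{corol}

We turn to the linear models. For a central hyperplane arrangement $A=\{\ker\alpha_i\}$ in a vector space $V$, write $L(A)$ for the algebra of rational logarithmic forms. Write $B(A)$ for the subalgebra generated by polynomial forms and the $d\alpha_i/\alpha_i$. Both are finitely generated graded $\Cbb[V]$-modules. We denote by $\fm$ the homogeneous maximal ideal of whichever polynomial ring is under discussion. By faithful flatness, Theorem \ref{dupont} holds for the modules $B(A)$ as well.

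Suppose that $A$ is essential. Let $T(A)$ be the group of linear automorphisms of $V$ that preserve each hyperplane. If $A$ is a product of $m$ irreducible arrangements, then $T(A)=(\Cbb^*)^m$, acting by scalars on the factors. A form $\omega$ has \emph{weight} $\chi\in\Zbb^m$ if $t^*\omega=\chi(t)\omega$ for all $t\in T(A)$. Its \emph{total weight} is the sum of the entries of $\chi$. The word \emph{degree} will refer to its degree as a differential form. The weight $\varepsilon_i$ of $\alpha_i$ is one of the standard basis vectors.

\begin{defin}
A weight is \emph{negative} if it equals $-\sum_i a_i\varepsilon_i$ for integers $a_i\ge0$ which are not all zero.
\end{defin}

\begin{lemma}\label{subset}
If a nonzero form in $L(A)$ has negative weight $\chi$, then $\chi=-\sum_{i\in J}\varepsilon_i$ for some nonempty set $J$ of hyperplanes.
\end{lemma}

\begin{proof}
Multiplying the form by $\prod_i\alpha_i$ gives a polynomial form, so $\chi+\sum_i\varepsilon_i$ has nonnegative entries. Hence the $k$th entry of $-\chi$ lies between $0$ and the number of hyperplanes in the $k$th factor.
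\end{proof}

\begin{lemma}\label{neg}
Let $A$ be essential and $V\ne0$. Then $B(A)$ has a finite filtration by $T(A)$-stable $\Cbb[V]$-submodules whose quotients are equivariantly isomorphic to coordinate rings $\Cbb[Y]$ of nonzero flats. Consequently all weights of the local cohomology $H^\bullet_\fm(B(A))$ are negative.
\end{lemma}

\begin{proof}
If $|A|=\dim V$, then $B(A)$ is free, with a basis of invariant forms. Otherwise $\dim V\ge2$, and there is a hyperplane $H\in A$ whose deletion leaves an essential arrangement. The restriction of $A$ to $H\ne0$ is essential too. The sequence of Theorem \ref{dupont} is $T(A)$-equivariant, so the first assertion follows by induction.

For a flat $Y\ne0$, choose some of the $\alpha_i$ which restrict to coordinates on $Y$. Then $H^\bullet_\fm(\Cbb[Y])$ is spanned by the monomials in these coordinates with all exponents negative. This gives the second assertion.
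\end{proof}

Now let $A$ be arbitrary. For a flat $Y$, let $A_Y$ be the set of hyperplanes containing $Y$, regarded as an essential arrangement in $V/Y$. We abbreviate
\[
L_Y=L(A_Y),\qquad B_Y=B(A_Y),\qquad T_Y=T(A_Y).
\]
If $Y\supseteq Y'$, pullback gives inclusions $L_Y\subseteq L_{Y'}$ and $B_Y\subseteq B_{Y'}$. They are equivariant for the natural homomorphism $T_{Y'}\to T_Y$. This homomorphism pulls $\varepsilon_i$ back to $\varepsilon_i$, so it pulls negative weights back to negative weights.

For a $T_Y$-stable $B_Y$-submodule $M\subseteq L_Y$, let $\gen M=\Omega^\bullet_V\wedge M$ be the analytic sheaf on $V$ that it generates. Choose a splitting $V=V/Y\times Y$, with coordinates $(x,z)$. Then
\begin{equation}\label{flat}
\gen M\cong\big(\cO_V\otimes_{\Cbb[V/Y]}M\big)\otimes_\Cbb\Lambda^\bullet Y^* .
\end{equation}
The sheaf $\gen{B_Y}$ is the algebra $\cB$ of the hyperplanes containing $Y$. Likewise $\gen{L_Y}$ is the sheaf of all logarithmic forms along these hyperplanes. Indeed, the conditions defining logarithmic forms are $\cO_V$-linear, they apply separately to the coefficient of each monomial in the $dz$, and $\cO_V$ is flat over $\Cbb[V/Y]$.

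Expanding in $x$, we may write a section $\omega$ of $\gen{L_Y}$ near a point $v\in Y$ as $\omega=\sum_k\omega_k$. Here $\omega_k$ is a holomorphic form on $Y$ with values in the finite-dimensional space $(L_Y)_k$ of forms of total weight $k$. All the $\omega_k$ are defined on a common neighborhood of $v$ in $Y$.

\begin{lemma}\label{taylor}
We have $\omega\in\gen M_v$ if and only if every $\omega_k$ takes its values in $M$ near $v$. In particular $M=L_Y\cap\gen M_v$.
\end{lemma}

\begin{proof}
The condition is necessary because $M$ has homogeneous generators. Conversely, suppose it holds, and let $\cI_Y$ be the ideal sheaf of $Y$. Express $\omega$ through homogeneous generators of $L_Y$ and truncate the Taylor series of the coefficients. We find that $\omega\in\gen M_v+\cI_Y^k\gen{L_Y}_v$ for every $k$. Krull's intersection theorem finishes the proof.
\end{proof}

\section{The second step of the proof}

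From now on we write $\Omega=\Omega^\bullet_X(\log D)$ and $\cB=\cB^\bullet(D)$. A \emph{linear chart} at a point of $X$ is an identification of a neighborhood of that point with a neighborhood of $0$ in a vector space $V$, under which $D$ becomes a central arrangement $A$. The strata through the point correspond to the flats of $A$, and we use the same letter for a stratum and its flat. We shrink charts around their centers whenever convenient.

Conditions (b) and (c) below are modeled on the local functors of Solomon and Terao \cite{ST87} and the local sheaves of Yuzvinsky \cite{Yuz91}. Condition (d) is what will control the twists.

\begin{defin}\label{adm}
A subsheaf $\cM\subseteq\Omega$ is \emph{admissible} if, in every linear chart, there are modules $M_Y$ indexed by the flats such that:
\begin{itemize}
\item[(a)] $M_Y$ is a $B_Y$-module with $B_Y\subseteq M_Y\subseteq L_Y$. It is graded by degree, stable under $T_Y$, and stable under contraction with the Euler vector field of $V/Y$.
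\item[(b)] $M_Y\subseteq M_{Y'}$ whenever $Y\supseteq Y'$.
\item[(c)] After shrinking the chart, $\cM=\gen{M_Y}$ near each point of $Y^\circ$, for every flat $Y$.
\item[(d)] For $Y\neq V$, all weights of $H^\bullet_\fm(M_Y)$ are negative.
\end{itemize}
\end{defin}

An admissible sheaf is a coherent graded $\cB$-submodule of $\Omega$ containing $\cB$. By Lemma \ref{taylor}, the modules $M_Y$ are determined by $\cM$ and the chart. By Lemma \ref{neg}, the sheaf $\cB$ is admissible.

For the rest of this section we fix an admissible sheaf $\cM$ and a stratum $Z\neq X$. In a linear chart at a point of $Z$, put
\[
M_Z^+=\{\omega\in L_Z:\fm\,\omega\subseteq M_Z\},\qquad W=M_Z^+/M_Z .
\]
The module $M_Z^+$ has all the properties listed in (a), and the vector space $W$ has finite dimension.

\begin{lemma}\label{socle}
All weights of $W$ are negative. For each weight $\chi$, the polynomial $\sum_j\dim W^j_\chi\,y^j$ is the product of $1+y$ with a polynomial having nonnegative integer coefficients. Here $W^j_\chi$ is the part of degree $j$ and weight $\chi$.
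\end{lemma}

\begin{proof}
The module $L_Z$ is torsion free and $V/Z\ne0$, so $H^0_\fm(L_Z)=0$. We therefore have equivariant inclusions
\[
W\subseteq H^0_\fm(L_Z/M_Z)\subseteq H^1_\fm(M_Z),
\]
and the first assertion follows from (d).

Pick $i\in I_Z$. Let $h$ be exterior multiplication by $d\alpha_i/\alpha_i$, and let $\iota$ be contraction with the Euler vector field. Both act on $W^\bullet_\chi$, with $h^2=0$ and $h\iota+\iota h=1$. So the complex $(W^\bullet_\chi,h)$ is exact, which gives the second assertion.
\end{proof}

\begin{lemma}\label{intrinsic}
In a linear chart at a point of $Z$ we have $\gen{M_Z}\subseteq\cM$. The stalks of $\gen{M_Z}$ and $\gen{M_Z^+}$ at points of $Z$ do not depend on the chart.
\end{lemma}

\begin{proof}
Let $Y_0$ be the smallest flat. Since $0\in Y_0^\circ$, condition (c) gives $\cM=\gen{M_{Y_0}}$ near $0$. The inclusion now follows from (b).

Let $v\in Z$, and let $\omega$ be a germ at $v$ of $\gen{L_Z}=\Omega^\bullet_X(\log D_{I_Z})$. By Lemma \ref{taylor} and the identity theorem, $\omega$ lies in $\gen{M_Z}_v$ if and only if it lies in $\gen{M_Z}$ at all points of $Z^\circ$ near $v$. By (c), this says that $\omega$ lies in $\cM$ at those points, a condition that makes no reference to the chart. Finally, \eqref{flat} and flatness show that $\gen{M_Z^+}$ consists of the sections $\omega$ of $\gen{L_Z}$ with $\cI_Z\,\omega\subseteq\gen{M_Z}$.
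\end{proof}

Thus $\cG=\gen{M^+_Z}/\gen{M_Z}$ is a well-defined sheaf on the whole of $Z$. It is annihilated by $\cI_Z$. It is also annihilated by $d\alpha_i$ for $i\in I_Z$, because
\[
d\alpha_i\wedge\omega=\frac{d\alpha_i}{\alpha_i}\wedge(\alpha_i\,\omega).
\]
So $\cG$ is a module over $\Omega^\bullet_Z$, and each linear chart gives an isomorphism $\cG\cong\Omega^\bullet_Z\otimes_\Cbb W$. We now compute the transition maps.

The components $D_i$ with $i\in I_Z$ define a labeled hyperplane arrangement in each normal space of $Z$. Its isomorphism class is locally constant along $Z$, hence constant. Fix a model for it, given by linear forms $\alpha_i$ on a vector space $N$. We call a linear chart at a point of $Z$ \emph{normalized} if it has coordinates $(x,z)$, with $x\in N$, such that $D_i=\{\alpha_i(x)=0\}$ for $i\in I_Z$. Such charts cover $Z$.

\begin{prop}\label{triang}
The modules $M_Z$, $M_Z^+$ and $W$ are the same in all normalized charts. There is a basis $w_1,\dots,w_s$ of $W$, with $w_a$ of degree $j_a\le\codim Z$ and of weight $\chi_a$, such that the frames of $\cG$ given by two normalized charts are related by
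\begin{equation}\label{transition}
w_a'=g_a\,w_a+\sum_{b<a}\varphi_{ab}\,w_b .
\end{equation}
Here the $\varphi_{ab}$ are holomorphic forms on the overlap in $Z$. The $g_a$ are the transition functions between local frames of $\cO_X(D_{J_a})|_Z$, for a nonempty set $J_a\subseteq I_Z$ depending only on $\chi_a$.
\end{prop}

\begin{proof}
Let $(x,z)$ and $(x',z')$ be normalized charts that overlap at a point of $Z$. Then $x'=t(z)\,x+O(|x|^2)$, and $t(z)$ preserves each hyperplane $\ker\alpha_i$. So $t(z)\in T_Z$. Moreover $\alpha_i(x')/\alpha_i(x)$ is a unit whose restriction to $Z$ is $\varepsilon_i(t(z))$.

Let $\omega\in L_Z$ have weight $\chi$ and degree $j$. Write it as a polynomial form divided by $\prod_{i\in I_Z}\alpha_i$, and substitute. We obtain
\begin{equation}\label{subst}
\omega(x')=\chi(t(z))\,\omega(x)+\rho_1+\rho_2 .
\end{equation}
The terms of $\rho_1$ have the same total weight as $\omega$ and contain some $dz$, so their components in $L_Z$ have degree less than $j$. The terms of $\rho_2$ have larger total weight.

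Suppose that $\omega$ belongs to the module $M_Z$ of the second chart. By Lemmas \ref{intrinsic} and \ref{taylor} and by \eqref{subst}, it belongs to the module $M_Z$ of the first. By symmetry and the connectedness of $Z$, the module $M_Z$ is the same in all normalized charts. Hence so are $M_Z^+$ and $W$.

Choose a basis of $W$ consisting of elements of definite weight and degree. Order it by decreasing total weight and, for equal total weights, by increasing degree. Then \eqref{subst} gives \eqref{transition} with $g_a=\chi_a(t(z))$. By Lemmas \ref{socle} and \ref{subset}, we have $\chi_a=-\sum_{i\in J_a}\varepsilon_i$ for a nonempty set $J_a\subseteq I_Z$. The local frames $\prod_{i\in J_a}\alpha_i(x)^{-1}$ of $\cO_X(D_{J_a})|_Z$ transform by exactly the factor $\chi_a(t(z))$.
\end{proof}

\section{The third step of the proof}

Let $\cM$ be admissible. We call a stratum $Z$ \emph{associated} if, at some point of $Z^\circ$, the sheaf $\Omega/\cM$ has a nonzero germ supported in $Z$. The stratum $X$ is never associated, since $\cB=\Omega$ on $U$.

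\begin{lemma}\label{ass}
If $\sigma$ is a nonzero local section of $\Omega/\cM$, then $\supp\sigma$ meets $Y^\circ$ for some associated stratum $Y$.
\end{lemma}

\begin{proof}
The sets $Y^\circ$ partition $X$. Among those that meet $\supp\sigma$, choose one of largest dimension, and let $v\in Y^\circ\cap\supp\sigma$. A point near $v$ and outside $Y$ lies in $(Y')^\circ$ for a stratum $Y'$ of larger dimension. So $\supp\sigma\subseteq Y$ near $v$.
\end{proof}

Assume that $\cM\ne\Omega$. By the lemma there are associated strata, and we choose one, $Z$, of \emph{smallest dimension}. Use the notation of the previous section for this stratum. We define $\cM'\subseteq\Omega$ by $\cM'=\cM$ on $X\smallsetminus Z$, and by
\begin{equation}\label{enlarge}
\cM'=\cM+\cB\wedge\gen{M_Z^+}
\end{equation}
in linear charts at points of $Z$. Outside $Z$ we have $\gen{M_Z^+}=\gen{M_Z}\subseteq\cM$. Together with Lemma \ref{intrinsic}, this shows that $\cM'$ is a well-defined coherent subsheaf of $\Omega$.

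\begin{prop}\label{quot}
The sheaf $\cM'/\cM$ is nonzero. In a linear chart at a point of $Z$ it is isomorphic to $\cB(D^Z)\otimes_\Cbb W$. Globally it has a filtration by graded coherent subsheaves with quotients
\[
\cB^{\bullet-j_a}(D^Z)\otimes\cO_X(D_{J_a}),\qquad a=1,\dots,s .
\]
\end{prop}

\begin{proof}
Near a point of $Z^\circ$ we have $\Omega=\gen{L_Z}$, $\cM=\gen{M_Z}$ and $\cM'=\gen{M_Z^+}$. So $\cM'/\cM$ restricts to $\cG$ on $Z^\circ$, and there it is the subsheaf of $\Omega/\cM$ annihilated by $\cI_Z$. It is nonzero because $Z$ is associated.

Let $u:Z^\circ\to Z$ be the inclusion. The sheaf $\cM'/\cM$ is supported on $Z$, and we claim that the restriction map
\[
\rho:\cM'/\cM\longrightarrow u_*(\cG|_{Z^\circ})
\]
is injective. A nonzero section in its kernel would be supported in $Z\smallsetminus Z^\circ$. By Lemma \ref{ass} there would be an associated stratum properly contained in $Z$, contrary to our choice.

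We compute the image of $\rho$ in a chart. Let $D''$ be the union of the components that do not contain $Z$. We have $\cB=\cB(D'')\wedge\gen{B_Z}$, and $M_Z^+$ is a $B_Z$-module. So $\cM'/\cM$ is spanned by the classes of forms $\beta\wedge\omega$, with $\beta\in\cB(D'')$ and $\omega\in M_Z^+$. Such a form $\beta$ is holomorphic near $Z^\circ$, and hence
\begin{equation}\label{rho}
\rho([\beta\wedge\omega])=\beta|_Z\otimes[\omega].
\end{equation}
The restrictions $\beta|_Z$ are exactly the sections of $\cB(D^Z)$. Thus the image of $\rho$ is $\cB(D^Z)\otimes_\Cbb W$.

By \eqref{transition}, the subsheaves $\sum_{b\le a}\cB(D^Z)\,w_b$ of this image do not depend on the normalized chart. They form the required filtration.
\end{proof}

\begin{prop}\label{stable}
The sheaf $\cM'$ is admissible.
\end{prop}

\begin{proof}
In a chart centered outside $Z$ there is nothing to prove. In a chart centered on $Z$, put
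\[
M'_Y=\begin{cases}M_Y+B_Y\wedge M_Z^+&\text{if }Y\subseteq Z,\\ M_Y&\text{otherwise.}\end{cases}
\]
For $Y\subseteq Z$, the torus $T_Y$ acts on $M_Z^+$ through $T_Z$, and the Euler vector field of $V/Y$ projects to that of $V/Z$. This gives (a), and (b) is clear.

If $Y\not\subseteq Z$, then $Y^\circ$ is disjoint from $Z$, and $\cM'=\cM$ near its points. If $Y\subseteq Z$, then near points of $Y^\circ$ we have $\cM=\gen{M_Y}$ and $\cB=\gen{B_Y}$, so \eqref{enlarge} reads $\cM'=\gen{M'_Y}$. This gives (c).

It remains to prove (d) for $Y\subseteq Z$. Let $A_Y^Z$ be the essential arrangement that $A_Y$ induces on $Z/Y$. By Lemma \ref{taylor}, the module $M'_Y/M_Y$ embeds in the stalk of $\cM'/\cM$ at a point of $Y^\circ$. It is spanned by the classes of $\beta\wedge\omega$, with $\beta\in B(A_Y\smallsetminus A_Z)$ and $\omega\in M_Z^+$. Formula \eqref{rho} therefore defines an isomorphism of $\Cbb[V/Y]$-modules
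\begin{equation}\label{alg}
M'_Y/M_Y\cong B(A_Y^Z)\otimes_\Cbb W,
\end{equation}
and the same formula shows that it is $T_Y$-equivariant.

If $Y=Z$, the local cohomology of \eqref{alg} is $W$. If $Y\ne Z$, it is $H^\bullet_\fm(B(A_Y^Z))\otimes W$. In both cases its weights are negative, by Lemmas \ref{neg} and \ref{socle}. The long exact sequence of local cohomology now gives (d) for $M'_Y$.
\end{proof}

\section{Coda: The fourth step of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with the admissible sheaf $\cM_0=\cB$, and put $\cM_{k+1}=\cM_k'$ as long as $\cM_k\ne\Omega$. By Propositions \ref{quot} and \ref{stable}, this is a strictly increasing chain of coherent subsheaves of $\Omega$. Since $X$ is compact, it reaches $\Omega$ after finitely many steps. Hence $\Omega^p_X(\log D)/\cB^p(D)$ has a finite filtration with quotients
\begin{equation}\label{pieces}
\cB^{p-j}(D^Z)\otimes\cO_X(D_J),\qquad Z\ne X,\quad \emptyset\ne J\subseteq I_Z,\quad 0\le j\le\codim Z .
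\end{equation}
Refine these quotients, and $\cB^p(D)$ itself, by Corollary \ref{weight}. The sheaf \eqref{pieces} contributes sheaves $\Omega^r_{Z'}\otimes\cO_X(D_J)$, where $Z'\subseteq Z$ is a stratum and $r=p-j-(\dim Z-\dim Z')$. Then $J\subseteq I_{Z'}$ and $p-\codim Z'\le r\le p$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{van}]
If $p+q>n$ and $r\ge p-\codim Z$, then $r+q>\dim Z$. By the Akizuki--Nakano theorem \cite{AN54}, the group $H^q(Z,\Omega^r_Z\otimes\cL(D_J))$ vanishes whenever $\cL(D_J)$ is ample. So (1) follows from Theorem \ref{main}. Bott vanishing on $Z$ is the statement that $H^q(Z,\Omega^r_Z\otimes\cL')=0$ for all $r$, all $q>0$ and all ample $\cL'$, so (3) follows in the same way.

For (2), the twists in \eqref{pieces} are ample because $J\neq\emptyset$. So the argument just given applies to $\Omega^p_X(\log D)/\cB^p(D)$ with $\cL=\cO_X$. It remains to show that $H^q(X,\cB^p(D))=0$ for $p+q>n$. We prove this for every hypersurface arrangement that contains a nonsingular ample divisor $F$, not necessarily connected.

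If $D=F$, then $X\smallsetminus F$ is affine and has no cohomology in degrees above $n$. The assertion follows from the degeneration of the logarithmic Hodge spectral sequence \cite{Del71}. Otherwise choose a component $H$ of $D$ not contained in $F$. Either $H$ is a point, or $D^H$ contains the nonsingular ample divisor $F\cap H$. We conclude by Theorem \ref{dupont} and induction on the dimension and the number of components.
\end{proof}

\begin{example}\label{sharp}
Let $X$ be the $\Pbb^2$-bundle over $\Pbb^1$ which compactifies the total space of $\cO(-2)^{\oplus2}$. Let $Z$ be the zero section, and let $x_1,x_2$ be the fiber coordinates. Let $D$ be the closure of $\{x_1x_2(x_1-x_2)=0\}$. The sum of the divisor at infinity and a fiber defines an ample line bundle $\cL$, which has degree $1$ on $Z$. We have
\[
\Omega^3_X(\log D)/\cB^3(D)\cong\Omega^1_Z\otimes\cO_X(D_1)\cong\cO_{\Pbb^1}(-4).
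\]
Moreover $H^2(X,\cB^3(D)\otimes\cL)=0$, by Corollary \ref{weight} and Kodaira vanishing. So $H^1(X,\Omega^3_X(\log D)\otimes\cL)$ surjects onto $H^1(\Pbb^1,\cO(-3))\ne0$, and \eqref{kan} fails for this ample $\cL$.
\end{example}

\begin{proof}[Proof of Corollary \ref{kth}]
The motivic Chern class is
\[
mC_y(U)=\sum_p\,[R\pi_*\Omega^p_{\widetilde X}(\log E)(-E)]\,y^p,
\]
and it is additive on decompositions into locally closed subvarieties \cite{BSY10}. By duality, $\mu_y(U)$ is obtained from $y^n\,mC_{1/y}(U)$ by applying $R\mathcal{H}om(-,\omega_X)$. In the notation of Theorem \ref{dupont}, additivity therefore gives
\begin{equation}\label{rec}
\mu_y(X\smallsetminus D)=\mu_y(X\smallsetminus D')+y\,\mu_y(H^\circ).
\end{equation}
The classes $\sum_p[\cB^p(D)]y^p$ satisfy the same recursion and have the same value for $D=\emptyset$. So $\mu_y(Z^\circ)=\sum_p[\cB^p(D^Z)]y^p$ for every stratum $Z$, including $X$.

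By Proposition \ref{quot}, one step $\cM\subset\cM'$ of our chain changes the class $\sum_p[\cM^p]y^p$ by
\[
\sum_\chi\Big(\sum_j\dim W^j_\chi\,y^j\Big)\,[\cO_X(D_{J(\chi)})]\,\mu_y(Z^\circ),
\]
where $J(\chi)$ is the set attached to $\chi$ in Proposition \ref{triang}. Apply Lemma \ref{socle}, and sum over the steps.
\end{proof}

\begin{remark}\label{csm}
Apply the normalized Todd transformation $td_{(1+y)*}$ of \cite{BSY10} to Corollary \ref{kth}. By \eqref{rec} and the nonsingular case, it sends $\mu_y(Z^\circ)$ to a polynomial in $y$ whose value at $y=-1$ is $c_{SM}(1_{Z^\circ})$. The twist by $\cO_X(D_J)$ multiplies this polynomial by $e^{(1+y)D_J}$. So the whole correction term vanishes at $y=-1$. If $D$ is free, the left side specializes to $c(\Der_X(-\log D))\cap[X]$, and we recover Aluffi's theorem \eqref{aluffi} with rational coefficients.
\end{remark}

\begin{proof}[Proof of Corollary \ref{app}]
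Contraction gives an isomorphism
\[
\Der_X(-\log D)\cong\Omega^{n-1}_X(\log D)\otimes\cO_X(-K_X-D).
\]
So the vanishing in (1) is the case $p=n-1$, $q=2$ of Corollary \ref{van}. The obstructions to locally trivial deformations of the pair lie in this group.

For (2), let $k\ge2d-n-1$. The same isomorphism and Corollary \ref{van} show that $\Der_{\Pbb^n}(-\log D)(k-d)$ has no cohomology in degrees $q\ge2$. Consider the exact sequences
\begin{gather*}
0\to\Der_{\Pbb^n}(-\log D)(k-d)\to T\Pbb^n(k-d)\to(\cJ\cdot\cO_D)(k)\to0,\\
0\to\cO_{\Pbb^n}(k-d)\to\cJ(k)\to(\cJ\cdot\cO_D)(k)\to0 .
\end{gather*}
Since $k-d\ge-n$, the sheaves $T\Pbb^n(k-d)$ and $\cO_{\Pbb^n}(k-d)$ have no higher cohomology. The assertion follows.
\end{proof}

We close with the local form of the theorem. Its last sentence is the regularity bound of Bath \cite{Bat22}.

\begin{corol}\label{bath}
Let $A$ be an essential central hyperplane arrangement in $V\neq0$, and grade the module $L^p(A)$ of logarithmic $p$-forms by total weight. Then $L^p(A)$ has a finite filtration by graded submodules whose quotients are of the form $\Cbb[Y](a)$, with $Y$ a flat and $a\ge0$. In particular, its Castelnuovo--Mumford regularity is at most $0$.
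\end{corol}

\begin{proof}
Apply the construction to the closure of $A$ in $\Pbb(V\oplus\Cbb)$, and look at the linear chart $V$ at the origin. The modules attached to the flat $\{0\}$ form a chain from $B(A)$ to $L(A)$. By \eqref{alg} and Lemma \ref{socle}, its quotients are direct sums of modules $B(A^Z)(a)$ with $a>0$, where $A^Z$ is the arrangement induced on a flat $Z$. If $Z=0$, then $B(A^Z)=\Cbb$. The other quotients, and $B(A)$ itself, are refined by Lemma \ref{neg}, whose filtration is constructed in each degree $p$ separately. Finally, $\Cbb[Y](a)$ has regularity $-a$.
\end{proof}

\end{document}
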